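# Oblique fast MHD shocks: instability for every adiabatic exponent, and a sharp stability criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute in closed form the three-dimensional Lopatinski determinant of a fast magnetohydrodynamic (MHD) shock, for any field direction and equation of state. We prove that every ideal gas, whatever its exponent γ > 1, has an open set of violently unstable fast shocks. We also classify, for any equation of state, all fast shocks whose downstream Alfvén Mach number is at least √2.

## 1. Introduction

A planar shock is *violently unstable* if its linearized problem has an exponentially growing normal mode. By scaling, that problem is then ill-posed. Otherwise the shock is *uniformly* or *weakly stable*, according to whether Majda's uniform Lopatinski condition [9] holds. In gas dynamics the three cases are separated by the explicit criteria of D'yakov, Kontorovich and Majda. The corresponding problem for fast MHD shocks goes back to Gardner and Kruskal [5].

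**Previous results.** See also the accounts in [1, 2].

* *Parallel or perpendicular field.* Gardner and Kruskal treated these two cases and excluded violent instability in an ideal gas with γ < 3. This is often quoted as stability of fast shocks in general, for example in [6]. For refinements in these geometries see [2, 3].
* *Oblique field, perturbative results.* Blokhin and Trakhinin [2] and Métivier and Zumbrun [10] proved uniform stability for sufficiently small fields, by perturbation from gas dynamics.
* *Oblique field, numerical results.* See Lessen and Deshpande [7], Filippova [4], Lubchich and Pudovkin [8] and Trakhinin [11]. In particular, [11] computes two-dimensional domains of uniform stability, weak stability and instability for selected angles and values of γ.

**What is new.** Instability thus has numerical antecedents. To my knowledge, however, no fast shock in an ideal gas had been proved violently unstable, and no necessary and sufficient criterion had been proved for oblique fields of finite strength. Theorem 2 proves instability for every γ > 1. Theorem 3 gives such a criterion, at all amplitudes and angles, in an explicit range of field strengths. All results concern the linearized problem.

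**Method.** We follow Trakhinin's treatment of elastic shocks [12], which builds on [5, 11]. For an extreme shock, the Lopatinski determinant can be computed from the single incoming mode and then simplified with the dispersion relation. In MHD that relation is an irreducible quartic, and we never solve it. Instead we use a positivity identity to prove stability, and a blow-up at the conical point of the slowness surface to prove instability.

## 2. Setting and results

Ideal MHD is the system of conservation laws for $U=(\rho,\rho u,B,\mathcal E)$, with $\operatorname{div}B=0$, whose flux in the direction $k$ is
$$F(k)=\big(\rho u\cdot k,\ \ \rho(u\cdot k)u+\Pi k-(B\cdot k)B,\ \ (u\cdot k)B-(B\cdot k)u,\ \ (\mathcal E+\Pi)u\cdot k-(u\cdot B)(B\cdot k)\big).$$
Here $\Pi=P+|B|^2/2$, $\mathcal E=\rho e+\rho|u|^2/2+|B|^2/2$ and $P=P(\rho,e)$. An *ideal gas* has $P=(\gamma-1)\rho e>0$. Dot products of complex vectors are bilinear.

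Choose the frame and units so that the front is $X_1=t$, with normal $n=e_1$, and the downstream state, in $X_1<t$, is
$$\rho^+=1,\qquad u^+=0,\qquad B^+=b=(a,h,0),\qquad a,h\ge0.$$
Then $1/|b|$ is the downstream Alfvén Mach number. We write $b^2=|b|^2$.

Let $c>0$ be the downstream sound speed and $\Gamma=\rho^{-1}\partial_eP$ the downstream Grüneisen coefficient. In an ideal gas $\Gamma=\gamma-1$. The normal slow and fast speeds $c_s\le a\le c_f$ satisfy $c_s^2+c_f^2=b^2+c^2$ and $c_sc_f=ac$.

A *fast shock* satisfies the Rankine–Hugoniot conditions, has compression ratio $R=1/\rho^->1$, and satisfies the Lax conditions. These say that $a<1<c_f$ and that the upstream fluid enters the front faster than its own fast speed. Put
$$\varepsilon=R-1,\quad D=R-a^2,\quad \theta=\varepsilon/D,\quad \nu=h^2/D,\quad \mu=1-\nu,$$
$$Q=c^2(1-a^2)+b^2-1=(c_f^2-1)(1-c_s^2)>0 .$$

For $p=(x,y,p_3)\in\mathbb C^3$ set $z=b\cdot p$ and $q=b^2+c^2(1-z^2)$. For $z^2\ne1$ define
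$$\xi=c^2p+\frac{b^2p-zb}{1-z^2},\qquad H(p)=c^2p\cdot p-1+\frac{(b\times p)\cdot(b\times p)}{1-z^2}=\frac{q\,p\cdot p-1}{1-z^2},$$
$$\boxed{E(p)=\frac Q\varepsilon+\Gamma\Big(x-1-\frac{\mu a}{R}(z-a)\Big)-\frac{c^2}{R}(z^2-a^2)+x\xi_1-1 .}\tag{1}$$
Let $\mathcal S$ be the set of solutions of $H(p)=0$ of the form
$$p=\frac{\kappa n+k'}{\omega},\qquad k'\in\mathbb R^3,\quad k'\perp n,\qquad 0<\operatorname{Im}\kappa<\operatorname{Im}\omega .$$

**Theorem 1.** *A fast shock is violently unstable if and only if $E$ has a zero in $\mathcal S$. The corresponding front perturbation is $\exp i(k'\cdot X-\tau t)$, with $\tau=\omega-\kappa$.*

**Theorem 2.** *For every $\gamma>1$, the ideal gas with exponent $\gamma$ has a nonempty open set of entropy-increasing fast shocks that are violently unstable, even under two-dimensional perturbations ($k'=e_2$).*

Section 5.3 also gives an explicit unstable shock for γ = 5/3.

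**Theorem 3.** *Consider a fast shock with $b^2\le\frac12$, for any equation of state, and put*
$$\Gamma_*=\frac{c_f(c_f+1)(R-c_s^2)}{(R-1)(R-\mu a^2)} .$$

1. *The shock is violently unstable if and only if $\Gamma\ge\Gamma_*$.*
2. *If $\Gamma<\Gamma_*$, it is uniformly stable if and only if $E>0$ on the glancing curve*
$$\mathcal G=\{p\in\mathbb R^3:\ |z|<1,\ H(p)=0,\ \nabla H(p)\cdot(n-p)=0\}.$$
3. *In an ideal gas with any $\gamma>1$, one always has $\Gamma<\Gamma_*$.*

For $b=0$ and $M=1/c$, parts 1 and 2 give the classical stability conditions $\Gamma(R-1)M^2<1+M$ and $(\Gamma+1)(R-1)M^2<1$. The constant $\frac12$ is within a factor of two of optimal for ideal gases, since there are violently unstable ideal-gas shocks with $b^2<0.9$ (Section 5.4).

## 3. The determinant: proof of Theorem 1

### 3.1 Reduction to one mode

Write $[f]=f^--f^+$, and let $A(k)$ be the Jacobian of $F(k)$ at $U^+$. Fix $k'$ and $\tau$ with $\operatorname{Im}\tau>0$. All upstream characteristics enter the front, so a normal mode vanishes upstream.

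Apart from the factor $\exp i(k'\cdot X-\tau t)$, a mode consists of a front amplitude $\hat\varphi$ and a profile $\hat U(X_1-t)$ decaying at $-\infty$. They satisfy
$$(A(n)-I)\hat U'+i(A(k')-\tau)\hat U=0,\qquad (A(n)-I)\hat U(0)=-i\hat\varphi\,[F(k')-\tau U].\tag{2}$$

The divergence constraint is automatic. The magnetic perturbation, taken as a distribution that includes its layer on the front, solves the linearized induction equation. Its divergence is therefore independent of $t$. It vanishes for $X_1>t$, hence everywhere.

With $Z=b\cdot k$, the characteristic polynomial of $A(k)$ is
$$\omega^2(\omega^2-Z^2)\big(\omega^4-(b^2+c^2)(k\cdot k)\omega^2+c^2(k\cdot k)Z^2\big).$$
Put $k=\kappa n+k'$ and $\omega=\tau+\kappa$. The matrix $A(n)-I$ is invertible, and by hyperbolicity no root $\kappa$ is real. The number of roots with $\operatorname{Im}\kappa>0$ is therefore constant (Hersh's argument).

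At $k'=0$ the only such root is $\tau/(c_f-1)$. So there is always exactly one, and it is simple. For this root $\omega$ and $\omega\pm Z$ have positive imaginary parts, so $p=k/\omega$ satisfies $z^2\neq1$ and $H(p)=0$. These points $p$ make up $\mathcal S$, which is therefore connected.

Let $\ell\ne0$ satisfy $\ell A(p)=\ell$. A solution of the differential equation in (2) decays exactly when $\ell(A(n)-I)\hat U(0)=0$. Hence a nonzero mode exists if and only if
$$\Delta:=\ell\,[F(k')-\tau U]=0 .$$
The uniform Lopatinski condition is $|\Delta|\ge C_0|\ell|(|\tau|+|k'|)$ for some $C_0>0$ and all $\operatorname{Im}\tau>0$ and $k'$. Since $[F(n)]=[U]$, we have
$$\Delta=\omega\,\ell j,\qquad j=[F(p-n)].$$

### 3.2 The left eigenvector

Denote perturbations by dots. Let $\mathfrak h=e^++P^+$ and $\dot\Sigma=\dot{\mathcal E}-\mathfrak h\dot\rho-b\cdot\dot B$. Then $\dot P=c^2\dot\rho+\Gamma\dot\Sigma$, and $A(p)$ maps $(\dot P,\dot u,\dot B,\dot\Sigma)$ to
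$$\big(c^2p\cdot\dot u,\ \ (\dot P+b\cdot\dot B)p-z\dot B-(p\cdot\dot B)b,\ \ (p\cdot\dot u)b-z\dot u,\ \ 0\big).$$
On $H=0$ we have
$$\xi\cdot p=1,\qquad \xi\cdot b=c^2z,\qquad (1-z^2)\xi=qp-zb.\tag{3}$$
These identities show that we may take
$$\ell\dot U=\dot P+\xi\cdot\dot u+(b-z\xi-c^2zp)\cdot\dot B.\tag{4}$$

### 3.3 The jump vector

The jump conditions for mass, momentum and magnetic field are equivalent to
$$u^-=\theta(ab-Rn),\qquad B^-=(1-\theta)b+\theta an=\frac{b-au^-}{R},\qquad \Pi^+-\Pi^-=\varepsilon.\tag{5}$$
Put $\pi=p-n$, $\tilde x=x-1$ and $\tilde z=z-a$. By (5), the mass, momentum and magnetic components of $j$ are
$$j_\rho=\theta(a\tilde z/R-\tilde x),$$
$$j_u=\theta\big\{-D\pi+(\varepsilon\tilde x-a\tilde z)n+((1+1/R)\tilde z-a\tilde x)b\big\},$$
$$j_B=\theta(\tilde zn-\tilde xb).$$

The energy jump condition reads $R(\mathcal E^-+\Pi^-)=\mathfrak h+b^2-\varepsilon-a\,u^-\cdot B^-$. It gives
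$$Rj_{\mathcal E}=(\mathfrak h+b^2-\varepsilon)\,u^-\cdot\pi-(u^-\cdot B^-)\tilde z .$$
Therefore $j_\Sigma=j_{\mathcal E}-\mathfrak hj_\rho-b\cdot j_B$ satisfies
$$Rj_\Sigma=-\varepsilon\,u^-\cdot\pi+u^-\cdot(b-B^-)\,\tilde z=\theta\varepsilon(R\tilde x-\mu a\tilde z).$$

Inserting these expressions in (4) and using (3), we get
$$\begin{aligned}\ell j/\theta={}&c^2(a\tilde z/R-\tilde x)+\Gamma\varepsilon(\tilde x-\mu a\tilde z/R)+D(\xi_1-1)+(\varepsilon\tilde x-a\tilde z)\xi_1\\&+c^2z\big((1+1/R)\tilde z-a\tilde x\big)+\tilde z(a-z\xi_1-c^2zx)-\tilde x(b^2-2c^2z^2).\end{aligned}$$
The coefficient of $\xi_1$ is $\varepsilon x+1-z^2$. Replacing $(1-z^2)\xi_1$ by $qx-az$ leaves
$$\varepsilon x\xi_1+\Gamma\varepsilon(\tilde x-\mu a\tilde z/R)+b^2-R+c^2\big(1-a^2-\varepsilon(z^2-a^2)/R\big)=\varepsilon E .$$
Thus
$$\Delta=\theta\varepsilon\,\omega\,E(p),\tag{6}$$
which proves Theorem 1. ∎

## 4. The stability criterion: proof of Theorem 3

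If $k'=0$, then $p=n/c_f$. For any other $p\in\mathcal S$, normalize $|k'|=1$ and put
$$s=1/\omega,\qquad x_0=\frac{\operatorname{Im}\kappa}{\operatorname{Im}\omega}\in(0,1),\qquad \sigma=\kappa-x_0\omega\in\mathbb R,\qquad d=\sigma n+k'.$$
Then $p=x_0n+sd$ is a nonreal point on the complexification of the real line $L=x_0n+\mathbb Rd$. Write
$$\delta=b\cdot k',\qquad \zeta=b\cdot d=a\sigma+\delta,\qquad z_0=ax_0,\qquad r=\operatorname{Re}z,$$
so that $z=z_0+\zeta s$.

### 4.1 Three lemmas

**Lemma 4.** *If $p_*\in L$ and $|b\cdot p_*|<1$, then $0<c^2|p-p_*|^2\le H(p_*)$. In particular $x_0>1/c_f$, and $\mathcal S$ is bounded.*

*Proof.* Write $p=p_*+s_*d$ and define $\Lambda(f)=\operatorname{Im}(f/s_*)/\operatorname{Im}(1/s_*)$. Let $\alpha=\alpha_0+\alpha_1s_*$ and $\beta=\beta_0+\beta_1s_*$ have real coefficients, with $\beta_0>0$. Then
$$\Lambda\Big(\frac{\alpha^2}{\beta}\Big)=\frac{\alpha_0^2}{\beta_0}-\frac{|s_*|^2(\alpha_1\beta_0-\alpha_0\beta_1)^2}{\beta_0|\beta|^2}.$$
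Now $H+1$ is a sum of such quotients, with $(\alpha,\beta)=(cp_i,1)$ or $((b\times p)_i,\,2(1\pm z))$. Hence $0=\Lambda(H)\le H(p_*)-c^2|p-p_*|^2$.

For the last assertion take $p_*=x_0n$ and use
$$H(xn)=\frac{(c_f^2x^2-1)(1-c_s^2x^2)}{1-a^2x^2}.\qquad∎$$

**Lemma 5.** *We have*
$$\frac{\operatorname{Im}(\omega E)}{\operatorname{Im}\omega}=f(x_0)+|s|^2\Big(\frac{c^2\zeta^2}{R}+J\Big),$$
*where*
$$f(x)=\frac Q\varepsilon-\Gamma\Big(1-\frac{\mu a^2}R\Big)(1-x)+\frac{c^2a^2}{R}(1-x^2),$$
$$J=c^2+\frac{(b^2-\delta\zeta)(1+|z|^2)-2b^2z_0r}{|1-z^2|^2}.$$

*Proof.* Use $\Lambda$ with $p_*=x_0n$, so that $s_*=s$. Then $\Lambda(x)=x_0$, $\Lambda(z)=z_0$ and $\Lambda(z^2)=z_0^2-\zeta^2|s|^2$.

By (3), $x\xi_1-1=-s\,\xi\cdot k'$. Hence $\Lambda(x\xi_1-1)=|s|^2\operatorname{Im}(\xi\cdot k')/\operatorname{Im}s$. Finally,
$$\xi\cdot k'=c^2s+\frac12\sum_\pm\frac{b^2s\pm\delta}{1\pm z},\qquad \frac{\operatorname{Im}(\xi\cdot k')}{\operatorname{Im}s}=c^2+\frac12\sum_\pm\frac{b^2(1\pm z_0)-\delta\zeta}{|1\pm z|^2}=J.\qquad∎$$

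**Lemma 6.** *If $b^2\le\frac12$, then $r^2<\frac12$ on $\mathcal S$, and $J>0$.*

*Proof.* Put $C=\sqrt{b^2+c^2}$. Since $C\ge c_f>1$, we have $c^2>\frac12$. Let $p_m=x_0(n-\sigma k')/|d|^2$ be the point of $L$ nearest the origin, so $|p_m|=x_0/|d|<1$.

The imaginary part of $p\cdot p=1/q$ gives $d\cdot\operatorname{Re}p=c^2\zeta r/|q|^2$. Since $\operatorname{Re}p\in L$, it follows that
$$b\cdot p_m=(1-\varkappa)r,\qquad \varkappa=\frac{c^2\zeta^2}{|d|^2|q|^2}.\tag{7}$$
Write $\zeta^2=\lambda b^2|d|^2$ with $0\le\lambda\le1$. If $r^2<1$, then $|q|\ge\operatorname{Re}q\ge b^2+c^2(1-r^2)$, and so
$$\varkappa\le\frac{\lambda}{4(1-r^2)}.\tag{8}$$

If $r^2=\frac12$, then (7) and (8) give $|b\cdot p_m|\ge(1-\lambda/2)/\sqrt2$. But $p_m\perp d$, so
$$|b\cdot p_m|\le|b||p_m|\sqrt{1-\lambda}<(1-\lambda/2)/\sqrt2 .$$
Thus $r^2\ne\frac12$. As $\mathcal S$ is connected and $r^2=a^2/c_f^2<\frac12$ at $n/c_f$, we get $r^2<\frac12$ throughout. In particular $|1-z^2|\ge\frac12$.

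Since $\delta^2\le h^2$, (7) gives
$$b^2-\delta\zeta\ge a(a-\sigma\delta)=z_0(1-\varkappa)r/|p_m|^2 .$$

*Case $r\ge0$.* By (8) and $r^2<\frac12$,
$$(1-\varkappa)(1+r^2)\ge\frac{3-r^2-4r^4}{4(1-r^2)}\ge\frac34 .$$
The numerator in $J$ is therefore at least $z_0r(\frac34-1)\ge-\frac18$. Hence $J\ge c^2-\frac12>0$.

*Case $r<0$.* Lemma 4 gives $H(p_m)>0$. So $C|p_m|>1$, and $|d|<C$. The least eigenvalue of the quadratic form $a(a-\sigma\delta)$ in $(a,\delta)$ is $(1-|d|)/2$. Thus $b^2-\delta\zeta\ge-(C-1)/4$. Also
$$\frac{1+|z|^2}{|1-z^2|^2}=\frac12\sum_\pm\frac1{|1\pm z|^2}\le\frac{1+r^2}{(1-r^2)^2}\le6 .$$
Hence $J\ge C^2-\frac12-\frac32(C-1)>0$. ∎

### 4.2 Proof of part 1

Using $Q=(c_f^2-1)(1-c_s^2)$ and $ac=c_fc_s$, we find
$$E(n/c_f)=f(1/c_f)=\frac{(c_f-1)(R-\mu a^2)}{Rc_f}(\Gamma_*-\Gamma),\qquad f(1)=Q/\varepsilon>0 .$$

Suppose $\Gamma<\Gamma_*$. The function $f$ is concave, so it has a positive minimum $f_0$ on $[1/c_f,1]$. Lemmas 4–6 give
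$$\operatorname{Im}(\omega E)\ge f_0\operatorname{Im}\omega\quad\text{on }\mathcal S.\tag{9}$$
So $E$ has no zero in $\mathcal S$.

If $\Gamma=\Gamma_*$, then $E$ vanishes at $n/c_f\in\mathcal S$.

If $\Gamma>\Gamma_*$, then $E(xn)=f(x)+H(xn)$ vanishes at some $x\in(1/c_f,1)$. Since $H(xn)>0$, the equation $H(x,0,p_3)=0$ has a purely imaginary solution $p_3$. This point lies in $\mathcal S$, with $\omega=i$. It is a zero of $E$, because $E$ does not depend on $p_3$. ∎

### 4.3 Proof of part 2

On $\mathcal S$, $p$ is bounded and $|1-z^2|\ge\frac12$. Hence $|\ell|\asymp1$ and $|\omega|\asymp|\tau|+|k'|$; the upper bound on $|\omega|$ uses the invertibility of $A(n)-I$. By (6), uniform stability means that $E\neq0$ on the compact closure $\overline{\mathcal S}$.

Normalize $|\omega|=1$ and pass to limits in (9). This shows that a zero of $E$ in $\overline{\mathcal S}$ has $\operatorname{Im}\omega=\operatorname{Im}\kappa=0$, so it is a real point.

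The function $H$ is strictly convex on the real slab $|z|<1$, and $|b|<c$. So $K=\{|z|<1,\ H\le0\}$ is a smooth, compact, strictly convex body with $0$ in its interior and $n\notin K$. Let
$$\mathcal C=\{p\in\partial K:\ \nabla H\cdot(n-p)\ge0\}$$
be the cap visible from the point $n$. Its rim is $\mathcal G$. We claim that $\overline{\mathcal S}\cap\mathbb R^3=\mathcal C$.

Let $p\ne n/c_f$ be a real point of $\overline{\mathcal S}$. By Lemma 6, $p\in\partial K$. By Lemma 4, the lines $L$ of approximating points miss $K$. A subsequence of them converges to a tangent line at $p$ through some $x_0n$ with $1/c_f\le x_0\le1$. Thus $x_0\partial_xH=p\cdot\nabla H>0$, and $p\in\mathcal C$.

Conversely, fix a unit vector $k'$. The half-plane $\{xn+sk':s\ge0\}$ meets $\mathcal C$ in an arc from a point of $\mathcal G$ to $n/c_f$. On the open arc put $\omega=1/s$, $\kappa=x/s$ and $\tau=\omega-\kappa$. The equation $H=0$ defines $\kappa$ locally as an analytic function of $\tau$, with
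$$\frac{d\kappa}{d\tau}=\frac{p\cdot\nabla H}{(n-p)\cdot\nabla H}>0 .$$
Moving $\tau$ into the upper half-plane produces points of $\mathcal S$. This proves the claim.

Along the arc, $\omega>0$ and $\tau$ increases from its value at the rim to $+\infty$. By (9), $\omega E$ is a nondecreasing function of $\tau$ there. So if $E>0$ on $\mathcal G$, then $E>0$ on $\mathcal C$. If $E\le0$ somewhere on $\mathcal G$, then $E$ has a zero on the corresponding arc, because $E(n/c_f)>0$. ∎

### 4.4 Proof of part 3

Given (5), the energy jump condition is the usual Hugoniot relation
$$e^+-e^-=\tfrac12\varepsilon(P^++P^-)+\tfrac14\varepsilon\theta^2h^2.\tag{10}$$
In an ideal gas it implies $P^+/\Gamma>\varepsilon P^+/2$, that is, $\varepsilon\Gamma<2$.

The identity $(c_f^2-c^2)(c_f^2-a^2)=h^2c_f^2$ gives
$$R-c_s^2=D\Big(1+\frac{\nu a^2}{c_f^2-a^2}\Big),\qquad\text{while}\qquad R-\mu a^2=D+\nu a^2\le D\Big(1+\frac{\nu a^2}{1-a^2}\Big).$$
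Thus $\varepsilon\Gamma_*\ge2\phi(c_f)/\phi(1)$, where $\phi(w)=w(w+1)\big(1+\nu a^2/(w^2-a^2)\big)$. For $w\ge1$,
$$\frac{w\phi'(w)}{\phi(w)}\ge\frac32-\frac{2a^2h^2}{(1-a^2)^3}\ge\frac12,$$
since $a^2h^2\le\frac1{16}$ and $1-a^2\ge\frac12$. So $\varepsilon\Gamma_*>2>\varepsilon\Gamma$. ∎

## 5. Instability: proof of Theorem 2

### 5.1 Shocks in an ideal gas

Put $g=\Gamma\varepsilon$. By (5), $P^+-P^-=\varepsilon(\mu+\theta\nu/2)$. Solving this together with (10) gives
$$c^2=\gamma P^+=R\Big(\mu+\frac{\theta\nu}2\Big)+\frac{g\mu}2,\qquad \gamma P^-=\mu\Big(1-\frac g2\Big)+\frac{\theta\nu}2(1-g).\tag{11}$$

Conversely, take $R>1$, $0\le a<1$ and $0<\nu<1$, and define the two states by (5) and (11). If $P^->0$, they form an entropy-increasing fast shock:

* Downstream, $Q=\nu\varepsilon+(1-a^2)(c^2-\mu)>0$, so $c_f>1$.
* The upstream Lax condition is $\gamma P^-/R+\nu(1-\theta)^2<1$. Its left side is less than $\mu+\nu(\theta/2+(1-\theta)^2)\le1$.
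* By (10), $P^+/P^-$ is at least the pressure ratio of the gas-dynamical shock with the same $R$. So entropy increases.

### 5.2 The conical point

Let $a,h>0$. When $c=|b|$, the fast and slow sheets of the slowness surface meet at $p=b/b^2$. We blow up this point using the coordinates
$$v=1-z^2,\qquad m=(hx-ay)/v .$$
In these coordinates
$$z=\sqrt{1-v},\qquad x=\frac{az+hmv}{b^2},\qquad y=\frac{hz-amv}{b^2},\qquad \xi_1=c^2x+hm .$$
So $E=\hat E(v,m)$ is analytic for $|v|<1$. With $\eta=1-c^2/b^2$,
$$H=-\eta+v\{m^2-(1-\eta)(1-m^2v)\}+(c^2+b^2/v)\,p_3^2.\tag{12}$$
The function $\hat E(0,m)$ is affine in $m$, with slope $ah/b^2$. Put $E_*=\hat E(0,1)$, and let
$$m_0=1-\frac{b^2E_*}{ah}$$
be the zero of $\hat E(0,\cdot)$.

**Proposition 7.** *Consider an ideal-gas shock as in Section 5.1, with $a>0$ and $c=|b|$.*

*(i) If $1<m_0<\frac h{2(1-a)}$, it is violently unstable. For $k'=(0,1,k_3)$ with small $k_3>0$, there is a mode with*
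$$\tau=\frac{b^2-a}{h}+ik_3\,\frac{|b|\,(h-2(1-a)m_0)}{2h\sqrt{m_0^2-1}}+O(k_3^2).$$

*(ii) If $E_*=0$ and $h>2(1-a)$, then every neighbourhood of it contains a nonempty open set of shocks, with the same $\gamma$, that are violently unstable for $k'=e_2$.*

*Proof.* Vary $\nu$ with $\gamma$, $R$ and $a$ fixed. By (11),
$$b^2-c^2=\nu R(1-\theta/2)-\mu(D+g/2).\tag{13}$$
This has positive derivative in $\nu$, so $\eta$ is an analytic local parameter for the family.

Near $(v,m,\eta)=(0,m_0,0)$, the equation $\hat E=0$ defines an analytic function $m=M(v,\eta)$, real for real arguments. Along it set $\omega=1/y$, $\kappa=x/y$ and $\tau=\omega-\kappa$. At $v=\eta=0$,
$$\tau=\frac{b^2-a}h,\qquad \partial_v\kappa=\frac{b^2m_0}{h^2}>0,\qquad \partial_v\tau=\frac{b^2}{h^2}\Big(\frac h2-(1-a)m_0\Big)>0 .$$
For small real $\eta$ and small $v$ with $\operatorname{Im}v>0$, we therefore have $\operatorname{Im}\kappa>0$ and $\operatorname{Im}\tau>0$. By Theorem 1, it remains to solve $H=0$ with such a $v$ and with $k_3=p_3/y$ real.

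(i) For $\eta=0$, (12) vanishes if
$$k_3=-\frac{iv}{|b|y}\sqrt{M^2-\frac1{1+v}} .$$
Since $m_0>1$, this can be inverted near $v=0$:
$$v=\frac{ihk_3}{|b|\sqrt{m_0^2-1}}+O(k_3^2).$$
This gives the required mode and the expansion of $\tau$.

(ii) Here $m_0=1$. Take $p_3=0$. The equation $H=0$ becomes $\eta=vG(v,\eta)$, where
$$G=M^2-(1-\eta)(1-M^2v),\qquad G(0,0)=0 .$$
Its solution is a real-analytic function $\eta=\psi(v)=O(v^2)$.

We check that $\psi\not\equiv0$. Otherwise $M(v,0)=(1+v)^{-1/2}$, and by analytic continuation $\hat E(v,(1+v)^{-1/2})=0$ on $(-1,1)$. Let $v\downarrow-1$ along this curve. Then $x\to-\infty$ and $\xi_1=az+hm(1+v)\to a\sqrt2$. Hence $E=(\Gamma+\xi_1)x+O(1)\to-\infty$, a contradiction.

Thus $\psi=\pm\chi^N$, where $N\ge2$ and $\chi$ is a real-analytic local coordinate with $\chi(0)=0$ and $\chi'(0)>0$. Choose $v$ with $\chi(v)=\varrho\exp(i\pi/N)$ and $\varrho>0$ small. Then $\operatorname{Im}v>0$, and $\eta=\psi(v)$ is real and small. The shock with this value of $\eta$ is violently unstable for $k'=e_2$.

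Since $\psi$ is not constant, the resulting zero of the holomorphic function $\tau\mapsto\Delta$ is isolated. By Hurwitz's theorem it persists under all small changes of $(R,a,\nu)$. ∎

We need an explicit formula for $E_*$. Equation (11) gives
$$\frac Q\varepsilon-1+\frac{c^2a^2}R=\frac{D(c^2-R\mu)}{R\varepsilon}=\frac\nu2+\frac{\Gamma\mu D}{2R}.$$
When $c^2=b^2=\nu R+\mu a^2$, formula (1) therefore yields
$$E_*=-\frac\nu2+\frac\mu R\Big(\frac g2-a^2\Big)+\frac{a(a+h)}{b^2}-\Gamma\Big(\frac{b^2-a}{b^2}-\frac{\mu(1-a)^2}{2R}\Big).\tag{14}$$

### 5.3 An explicit example

Take $\gamma=5/3$, $a^2=1/2$ and $h^2=475/298$, with the following states on the two sides of the front $X_1=t$.

| | $\rho$ | $u$ | $B$ | $P$ |
|---|---|---|---|---|
| downstream | $1$ | $0$ | $(a,h,0)$ | $936/745$ |
| upstream | $1/3$ | $(-2,\,4ah/5,\,0)$ | $(a,\,h/5,\,0)$ | $16/745$ |

These are (5) and (11) with $R=3$ and $\nu=95/149$, and $c^2=b^2=312/149$. To four decimal places, (14) gives
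$$E_*=-0.3188+0.0201+0.6651-0.4381=-0.0716 .$$
So $m_0\approx1.168$, while $h/(2(1-a))\approx2.155$. By Proposition 7(i) this shock is violently unstable, with $\tau\approx1.098+0.549\,ik_3$ for small $k_3>0$.

Upstream, the Alfvén Mach number is about 2.3, the plasma beta is about 0.08, and the field makes an angle of about 20° with the normal.

### 5.4 Every exponent

Fix $\Gamma>0$. We shall find a shock satisfying the hypotheses of Proposition 7(ii).

For $(a,g)\in[0,1]\times(0,\frac43]$, put $R=1+g/\Gamma$ and define $\nu\in(0,1)$ by
$$\frac\mu\nu=\frac{R(2-\theta)}{2D+g}.\tag{15}$$
By (13), $c=|b|$. Since $R(2-\theta)=R+R(1-a^2)/D\ge D+1$, we have $\mu>\nu/2$. Then (11) gives $\gamma P^-\ge\mu/3-\nu/6>0$. So every point with $a<1$ gives a fast shock.

The functions $h>0$ and $E_*$ are continuous on the whole rectangle. The relatively open set $\mathcal O=\{h>2(1-a)\}$ contains the side $a=1$.

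**A positive value.** On the side $a=1$, formula (1) gives $E_*=\nu+(h-\gamma h^2)/b^2$, with $h^2=\nu g/\Gamma$. This is positive for small $g$.

**A negative value.** Set $g=\frac43$. Let $a_1\in[0,1)$ be the least number with $(a_1,1]\times\{\frac43\}\subset\mathcal O$. We claim that $E_*<0$ at $(a_1,\frac43)$.

If $a_1=0$, then (14) gives $E_*=-\nu/2-\Gamma(1-\mu/2)<0$.

Otherwise write $a=a_1=1-w$. Then $h=2w$, so
$$b^2=1-2w+5w^2,\qquad 4w^2=\nu(\varepsilon+2w-w^2).\tag{16}$$

We first show that $a^2\le\frac23$ and $\nu\ge\frac12$. Since $R(2-\theta)\le2D+2a^2$, (15) gives $\mu/\nu\le\max(1,3a^2/2)$. If $a^2>\frac23$, then $\nu\ge2/(2+3a^2)$, and (16) implies
$$2(1-a)(2+3a^2)>1+a .$$
The left side is decreasing in $a$, and the inequality already fails at $a=\frac45<\sqrt{2/3}$. So $a^2\le\frac23$, and hence $\nu\ge\frac12$.

Now (16) gives $0<\varepsilon\le w(9w-2)$. Therefore
$$w>\frac29,\qquad \Gamma w\ge\frac4{3(9w-2)} .$$
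Also $a\le2h$, so
$$\frac\mu R=\frac{\mu\nu}{\nu a^2+h^2}\le\frac1{2a^2+4h^2}\le\frac5{12b^2}.$$
Insert these bounds in (14), using $a(a+h)=1-w^2$ and $b^2-a=w(5w-1)$:
$$\begin{aligned}b^2E_*&\le-\frac{b^2}4+\frac5{12}\Big(\frac23-a^2\Big)+1-w^2-\Gamma w\,\frac{115w-24}{24}\\&\le\frac{11+24w-48w^2}{18}-\frac{115w-24}{18(9w-2)}\\&=-\frac{4(18w-1)(3w-1)^2+1}{27(9w-2)}<0 .\end{aligned}$$
This proves the claim.

**Conclusion.** Choose $g_0>0$ small and then $a_2\in(a_1,1)$ close to $1$, so that $E_*(a_2,g_0)>0$ and $\{a_2\}\times[g_0,\frac43]\subset\mathcal O$. Consider the polygonal path
$$(a_2,g_0)\ \longrightarrow\ (a_2,\tfrac43)\ \longrightarrow\ (a_1,\tfrac43).$$
Except possibly for its final point, it lies in $\mathcal O\cap\{0<a<1\}$. The function $E_*$ is positive at its start and negative at its end, so it vanishes at an intermediate point. Proposition 7(ii) applies there. This proves Theorem 2. ∎

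**The constant in Theorem 3.** Take $g=\frac43$ and $a\in[0.8,0.9]$, and let $\Gamma\to\infty$. Uniformly in $a$,
$$\mu\to\frac3{8-3a^2},\qquad b^2\to\frac5{8-3a^2}<0.9,\qquad \frac{E_*}\Gamma\to\frac{a(8-3a^2)}5-1+\frac{3(1-a)^2}{2(8-3a^2)} .$$
The last limit is negative at $a=0.8$ and positive at $a=0.9$. The limit of $\nu$ exceeds $\frac49$, so $h^2\ge\nu(1-a^2)>4(1-a)^2$ for large $\Gamma$. Proposition 7(ii) then gives violently unstable ideal-gas shocks with $b^2<0.9$.

For $b^2>\frac12$, Theorem 1 remains an exact test, but we have not described the whole unstable set by explicit inequalities.
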